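# On the dimension and nilpotency class of nilmanifolds admitting an Anosov diffeomorphism but no expanding map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deré and Witdouck proved that 12 is the least dimension of an infra-nilmanifold with an Anosov diffeomorphism but no expanding map. Their examples are 5-step nilmanifolds. We determine all pairs $(n,c)$ for which an $n$-dimensional example of nilpotency class $c$ exists. These are the pairs with $c\ge3$ and either $n=d(c)$ or $n\ge d(c)+2$, where $d(c)=4\max\{3,\lfloor c/2\rfloor+1\}$. In particular, one nilmanifold attains both the least possible dimension and the least possible class. For odd $c\ge5$ we list the complex Lie algebras of the examples of dimension $d(c)$. For every $c\ge5$ we also find the least dimension of an example without non-trivial self-covers.

## 1 Introduction

Anosov diffeomorphisms and expanding maps are the basic examples of uniformly hyperbolic dynamics, and the question of which closed manifolds carry them goes back to Smale [13]. For expanding maps, Gromov [7] showed that the manifold is homeomorphic to an infra-nilmanifold. The same is conjectured for Anosov diffeomorphisms. In this paper we find all dimensions and nilpotency classes in which an infra-nilmanifold can carry the first kind of map without carrying the second.

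An infra-nilmanifold has an expanding map exactly when its Lie algebra has a positive grading [1, 3, 5]. Deré [5] used this criterion to construct the first nilmanifold with an Anosov diffeomorphism and no expanding map. Deré and Witdouck [6] then found a family of such nilmanifolds of dimension 12 and class 5, and proved that no infra-nilmanifold of smaller dimension has this property. Products with tori give examples, again of class 5, in all dimensions $\ge14$. Their results do not decide whether class 3 or 4 can occur, nor how the least dimension depends on the class.

Our main result, Theorem 6.1, answers both questions. Put

$$d(3)=12,\qquad d(c)=2c+4\ \text{ for even }c\ge4,\qquad d(c)=2c+2\ \text{ for odd }c\ge5.$$

*An $n$-dimensional infra-nilmanifold of class $c$ with an Anosov diffeomorphism and no expanding map exists if and only if $c\ge3$ and either $n=d(c)$ or $n\ge d(c)+2$.* The examples are given in Section 3.

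The dependence on the parity of $c$ comes from Section 5. An Anosov Lie algebra of class $c\geq 2$ has dimension at least $2c+2$, and for $c\ge4$ we determine over $\mathbb C$ those of this dimension that have no positive grading. There are none for even $c$, and finitely many for each odd $c$. It also follows that the family of [6] contains every rational example of dimension 12 and class 5. Theorem 6.4 applies this classification to manifolds with no non-trivial self-cover.

We study the Galois action on the eigenvalues of an Anosov automorphism, as was done by Payne [12], Mainkar [9] and Deré and Witdouck [6]. The splitting lemma of Section 4 is a representation-theoretic form of the coprime degree arguments in [6, 9]. The changes of generators in Section 5 extend those used in [6] for the types $(4,2,2)$ and $(4,2,2,2)$, and we use the lower bound 12 from [6] as an input.

The gap at $n=13$ is anticipated by [9, Theorem 1], which states that a 13-dimensional Anosov Lie algebra without abelian factor has class 2. The proof there is written out only for algebras of class 2, with the remark that the method extends. Since we need precisely the case $c\ge3$, we include a complete argument for this dimension.

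## 2 Preliminaries

We first recall how the problem translates to Lie algebras, and then set up the Galois-theoretic notation.

### 2.1 Infra-nilmanifolds

All Lie algebras are finite-dimensional and nilpotent, and $\mathfrak g^E$ denotes extension of scalars to $E\subset\mathbb C$. We write $\gamma_1=\mathfrak g$ and $\gamma_{i+1}=[\mathfrak g,\gamma_i]$. The *class* is the largest $c$ with $\gamma_c\ne0$. The *type* is $(n_1,\dots,n_c)$, where $n_i=\dim\gamma_i/\gamma_{i+1}$.

**Definition 2.1.** An automorphism of a rational Lie algebra is *Anosov* if its eigenvalues are algebraic units of absolute value different from 1. A rational Lie algebra with such an automorphism is called *Anosov*. A *grading* is a decomposition $\mathfrak g=\bigoplus_{i\in\mathbb Z}\mathfrak g_i$ with $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$. It is *positive* if only degrees $i>0$ occur, *non-negative* if only degrees $i\ge0$ occur, and *trivial* if $\mathfrak g=\mathfrak g_0$.

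An infra-nilmanifold $M$ determines a rational Lie algebra $\mathfrak n$ of the same dimension, namely that of the maximal nilpotent normal subgroup of $\pi_1(M)$. The class of $M$ is the class of $\mathfrak n$.

**Theorem 2.2.** *Let $M$ and $\mathfrak n$ be as above.*

1. ([2, 11]) *If $M$ has an Anosov diffeomorphism, then $\mathfrak n$ is Anosov. Every Anosov Lie algebra belongs to a nilmanifold with an Anosov diffeomorphism.*
2. ([5, Theorems 1.2, 1.3, 3.1, 3.3], see also [1]) *The manifold $M$ has an expanding map if and only if $\mathfrak n$ has a positive grading. It has a non-trivial self-cover if and only if $\mathfrak n$ has a non-trivial non-negative grading. Both conditions are unchanged when $\mathfrak n$ is replaced by $\mathfrak n^E$ for a field $E\subset\mathbb C$.*

**Theorem 2.3** ([6, Section 6]). *Every Anosov Lie algebra of dimension at most 11 has a positive grading.*

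The next lemma is a special case of [5, Theorem 2.1].

**Lemma 2.4.** *Let $A$ be a diagonalizable automorphism of a complex Lie algebra $\mathfrak g$, with positive real eigenvalues. If $\mathfrak g$ has a positive grading, then it has one for which every eigenspace of $A$ is spanned by homogeneous vectors. The same holds for non-trivial non-negative gradings.*

*Proof.* The Zariski closure of $\langle A\rangle$ is a torus, and a grading is a homomorphism $\mathbb C^*\to\operatorname{Aut}(\mathfrak g)$. Maximal tori are conjugate, so some conjugate of this homomorphism commutes with $A$. ∎

### 2.2 Galois theory

Our examples come from the following special case of Deré's construction [4].

**Lemma 2.5.** *Let $E/\mathbb Q$ be a finite Galois extension with group $G$. Let $\rho$ be an action of $G$ by automorphisms on a rational Lie algebra $\mathfrak g$, permuting a basis. Suppose that $A\in\operatorname{Aut}(\mathfrak g^E)$ satisfies $Av=\lambda_vv$ on this basis, where the $\lambda_v$ are units with $|\lambda_v|\ne1$ and $\lambda_{\rho_\sigma v}=\sigma(\lambda_v)$. Then the vectors fixed by all maps $\rho_\sigma\otimes\sigma$ form an Anosov rational form of $\mathfrak g^E$.*

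*Proof.* They form a rational form by Galois descent. It is $A$-invariant because $A$ commutes with each $\rho_\sigma\otimes\sigma$. ∎

Now let $\mathfrak n$ be any Anosov Lie algebra. By taking the semisimple part and then a power, we choose a semisimple Anosov automorphism $A$ whose eigenvalues generate a torsion-free group $\Lambda$. Let $E$ be the field generated by $\Lambda$, and let $G$ be its Galois group over $\mathbb Q$.

We write the $G$-module $V=\mathbb Q\otimes_{\mathbb Z}\Lambda$ additively, and call the images of the eigenvalues in $V$ the *weights*. Weights are non-zero, and they add under the bracket. In particular, a bracket of total weight zero vanishes. Every $G$-orbit of weights has sum zero, since the norm of a unit is $\pm1$.

Choose $A$-invariant rational subspaces $\mathfrak n_i$ with $\gamma_i=\mathfrak n_i\oplus\gamma_{i+1}$. Decompose each $\mathfrak n_i$ into irreducible $A$-invariant rational subspaces, which we call *blocks*. The weights of a block form a single $G$-orbit, and each has multiplicity one in that block. Thus blocks have dimension at least 2. Every weight of $\mathfrak n_{i+1}$ is the sum of a weight of $\mathfrak n_1$ and a weight of $\mathfrak n_i$.

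The following bound is well known, see [8, Proposition 2.3].

**Lemma 2.6.** *If $c\ge2$, then $n_1\ge3$, and $n_1=3$ implies $n_2=3$. Consequently $n_1+n_2\geq 6$ and $\dim\mathfrak n\ge2c+2$.*

*Proof.* If $n_1=2$, then $\mathfrak n_2$ would have weight zero. If $n_1=3$, then $\mathfrak n_1$ is a block whose weights satisfy $\alpha_1+\alpha_2+\alpha_3=0$. The weights of $\Lambda^2\mathfrak n_1$ are then the $-\alpha_i$. They form a single orbit, so the non-zero quotient $\mathfrak n_2$ has dimension 3. ∎

## 3 Families of Anosov Lie algebras without positive grading

The Lie algebras in this section are rational and have bases consisting of pairs $v,v'$, with $v''=v$. **Each listed relation also stands for the relation obtained by priming all its vectors.** Brackets not determined by these relations and antisymmetry are zero.

We give each basis vector $v$ a non-zero integer weight $w(v)$, with $w(v')=-w(v)$, in such a way that weights add in every relation. Let $\eta>1$ be a unit of norm 1 in a real quadratic field. Lemma 2.5, applied to the involution $v\mapsto v'$ and to $Av=\eta^{w(v)}v$, then gives an Anosov rational form.

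To check the Jacobi identity we use the following observation.

$(*)$ Let $\omega$ be an alternating map on $\mathfrak g$ with values in $Z(\mathfrak g)\cap\gamma_2$, vanishing whenever one argument lies in $\gamma_2$. Adding $\omega$ to the bracket changes no double bracket. The result is therefore a Lie bracket, and it has the same class if $c\ge3$.

**Class 3.** The 12-dimensional Lie algebra $\mathfrak k$ has basis $x,u,v,y_1,y_2,y_3$, of weights $4,5,-6,-7,-3,1$, together with the primed vectors. Its relations are

$$[x,y_1]=y_2,\quad[x,y_2]=y_3,\qquad[u,x']=y_3,\quad[v,y_1']=y_3,\quad[u,v]=y_3'.$$

The first two relations define a Lie algebra of class 3, and $(*)$ applies to the other three.

**Class $c\ge4$, dimension $2c+4$.** The Lie algebra $\mathfrak f_c$ has basis $x,u,y_1,\dots,y_c$ and the primed vectors, with

$$[x,y_i]=y_{i+1}\ \ (i\le c-1),\qquad[u,y_i]=y_{i+2}\ \ (i\le c-2),\qquad[x,u]=y_c'.$$

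The first two sets of relations define a semidirect product of two abelian Lie algebras, of class $c$, and $(*)$ applies to the last relation. The weights are $w(x)=1$, $w(u)=2$ and $w(y_i)=i-c-3$.

**Odd class $c\ge5$, dimension $2c+2$.** Take the basis $x,y_1,\dots,y_{c-1},z$ and the primed vectors, with

$$[x,y_i]=y_{i+1}\ \ (i\le c-2),\qquad[y_i,y_{c-i}]=(-1)^{i-1}z\ \ (1\le i\le c-1).$$

We add further relations in one of two ways.

- For $3\nmid c$, the Lie algebra $\mathfrak a_c$ has the extra relation $[x,y_1']=z$. The weights are $w(x)=3$, $w(y_i)=3i-c$ and $w(z)=c$.
- For $3\le s\le c-4$ with $s\equiv c\pmod4$, the Lie algebra $\mathfrak b_{c,s}$ has the extra relations $[y_i,y_{s-i}]=(-1)^{i-1}z'$ for $1\le i\le s-1$. The weights are $w(x)=2$, $w(y_i)=2i-\frac{c+s}2$ and $w(z)=c-s$. The weights $w(y_i)$ are odd.

In both cases $z$ and $z'$ are central. The only non-trivial Jacobi identities are those for $(x,y_i,y_j)$ and their primed versions, and they hold because the signs alternate. The class is $c$. The algebra $\mathfrak a_5$ is the one in [6, Section 3], and its rational forms obtained above are the algebras $\mathfrak m_k^{\mathbb Q}$ of that paper.

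**Proposition 3.1.** *None of $\mathfrak k,\mathfrak f_c,\mathfrak a_c,\mathfrak b_{c,s}$ has a positive grading. The algebras $\mathfrak a_c$, and $\mathfrak f_c$ for $c\ge5$, have no non-trivial non-negative grading, while each $\mathfrak b_{c,s}$ has one.*

*Proof.* We work over $\mathbb C$. In $\mathfrak k$, $\mathfrak f_c$ and $\mathfrak a_c$ the weights of the basis vectors are pairwise distinct; for $\mathfrak a_c$ this is seen by reducing modulo 3. By Lemma 2.4 we need only consider gradings in which the basis is homogeneous. Put $D(v)=\deg v+\deg v'$.

In $\mathfrak k$ we have
$$D(y_3)=D(u)+D(x)=D(v)+D(y_1)=D(u)+D(v).$$
Hence $D(y_3)=D(x)+D(y_1)$. Since also $D(y_3)=2D(x)+D(y_1)$, we get $D(x)=0$.

In $\mathfrak f_c$ we have $D(u)=2D(x)$ and $3D(x)=D(y_c)=D(y_1)+(c-1)D(x)$. Thus
$$D(y_1)+(c-4)D(x)=0.$$

In $\mathfrak a_c$ we have $D(x)+D(y_1)=D(z)=2D(y_1)+(c-2)D(x)$. Thus
$$D(y_1)+(c-3)D(x)=0.$$

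These equations exclude positive gradings. For $c\ge5$ the last two also force all generators to have degree zero in any non-negative grading.

Now suppose that $\mathfrak b_{c,s}$ has a positive grading, chosen as in Lemma 2.4. The weights of $x,x',z,z'$ have multiplicity one, so these vectors are homogeneous. The weight space of $y_1$ is spanned by $y_1$ and $y_j'$, where $j=\frac{c+s}2-1$. It therefore contains a homogeneous vector $\tilde y=y_1+\lambda y_j'$. Since $y_j'$ commutes with $x$ and with all $y_i$,
$$z=[\tilde y,\operatorname{ad}_x^{c-2}\tilde y],\qquad z'=[\tilde y,\operatorname{ad}_x^{s-2}\tilde y].$$
Hence $\deg z-\deg z'=(c-s)\deg x>0$. The primed argument gives the opposite inequality, a contradiction.

Finally, giving $x,x'$ degree 0, all $y_i,y_i'$ degree 1 and $z,z'$ degree 2 defines a non-negative grading of $\mathfrak b_{c,s}$. ∎

**Corollary 3.2.** *Let $c\ge3$, and let $n=d(c)$ or $n\ge d(c)+2$. There is an Anosov Lie algebra of dimension $n$ and class $c$ without positive grading.*

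*Proof.* For $n=d(c)$ take an Anosov rational form $\mathfrak n$ of

- $\mathfrak k$ if $c=3$,
- $\mathfrak f_c$ if $c$ is even,
- $\mathfrak a_5$ if $c=5$,
- $\mathfrak b_{c,c-4}$ if $c\ge7$ is odd.

For $m\ge2$ the abelian algebra $\mathbb Q^m$ is Anosov, hence so is $\mathfrak n\oplus\mathbb Q^m$. Apply Lemma 2.4 to the automorphism that is $1$ on $\mathfrak n$ and $2$ on $\mathbb Q^m$. It shows that a positive grading of the sum would give one of $\mathfrak n^{\mathbb C}$. ∎

Products with tori always have non-trivial self-covers. To avoid self-covers in odd dimensions we use a cubic field. The second construction below follows the bracket pattern of the 13-dimensional algebras in [9, 10].

**Proposition 3.3.** *Let $n=12$, or let $n\ge14$ with $n\notin\{17,19\}$. There is an $n$-dimensional Anosov Lie algebra without non-trivial non-negative grading.*

*Proof.* For even $n$ use $\mathfrak a_5$ and the $\mathfrak f_c$ with $c\ge5$.

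Let $\xi_i$, $i\in\mathbb Z/3$, be the conjugates of a totally positive unit $\ne1$ in a cyclic cubic field. Their product is 1. Any two of them are multiplicatively independent, because an operator of order 3 has no rational eigenvalue other than 1.

For $n=15$ take a basis $x_i,y_{j,i}$ with $i\in\mathbb Z/3$ and $1\le j\le4$, without primes, and set
$$[x_i,y_{j,i}]=y_{j+1,i}\ \ (j\le3),\qquad[x_{i+1},x_{i+2}]=y_{4,i}.$$
This is a Lie algebra by $(*)$. Lemma 2.5 applies to the cyclic shift of $i$, with eigenvalue $\xi_i$ on $x_i$ and $\xi_i^{j-5}$ on $y_{j,i}$. These eigenvalues are distinct, so we may assume the basis homogeneous. Adding the degree equations over $i$ gives $\sum_i(\deg x_i+\deg y_{1,i})=0$. Hence a non-negative grading is trivial.

For odd $n\ge21$, start with the example $\mathfrak a_5$ or $\mathfrak f_c$ of dimension $n-9$. Let $z,z'$ be the basis vectors in its last non-zero $\gamma_i$, with eigenvalues $\theta,\theta^{-1}$. Adjoin vectors $u_i,u_i',v_i$ for $i\in\mathbb Z/3$, with
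$$[u_i,v_i]=z,\qquad[u_i',v_i]=z'.$$
Give them the eigenvalues $\theta\xi_i$, $\theta^{-1}\xi_i$ and $\xi_i^{-1}$. Then $(*)$ applies, and so does Lemma 2.5 over the compositum of the quadratic and cubic fields. Here the element of order 2 exchanges primes and fixes the $v_i$, while the element of order 3 shifts the indices of the new vectors.

All eigenvalues are again distinct, so we may assume the basis homogeneous. A non-negative grading is trivial on the original algebra. Then $\deg u_i+\deg v_i=\deg u_i'+\deg v_i=0$, so it is trivial everywhere. ∎

## 4 Splitting of Anosov Lie algebras

We return to the notation of Section 2.2. We say that $\mathfrak n$ *splits* if it is the direct sum of two non-zero $A$-invariant ideals. Both ideals are then Anosov.

Fix a prime $p$. Let $V_0$ be the sum of the irreducible submodules of $V$ that contain a non-zero vector fixed by a Sylow $p$-subgroup of $G$. Let $V_1$ be the sum of the other irreducible submodules. Both are sums of isotypic components, and $V=V_0\oplus V_1$.

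**Lemma 4.1.**

1. *A vector fixed by a Sylow $p$-subgroup lies in $V_0$. In particular, the weights of a block of dimension prime to $p$ lie in $V_0$.*
2. *The weights of a block whose dimension is a power of $p$ lie in $V_1$.*
3. *If every weight lies in $V_0\cup V_1$, and both subspaces contain weights, then $\mathfrak n$ splits.*

*Proof.* (1) The $V_1$-component of such a vector is also fixed, so it is zero. If an orbit has size prime to $p$, its stabilizers contain Sylow $p$-subgroups.

(2) A Sylow $p$-subgroup $P$ acts transitively on an orbit of $p$-power size. Averaging over $P$ therefore sends each weight in the orbit to a multiple of the orbit sum, which is zero. So the submodule spanned by the orbit contains no non-zero $P$-fixed vector.

(3) The blocks with weights in $V_0$ span a subalgebra, and so do the blocks with weights in $V_1$. These subalgebras commute, since the sum of a weight in $V_0$ and a weight in $V_1$ is not a weight. ∎

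**Corollary 4.2.** *Suppose that $\mathfrak n$ has odd dimension, does not split, and has only blocks of dimension at most 9. Then either all block dimensions are powers of one odd prime, or there is a block of dimension 6 and a block of dimension 3 or 9.*

*Proof.* Some block has odd dimension, which is then a power of a prime $p\in\{3,5,7\}$. Suppose that not all block dimensions are powers of $p$. By Lemma 4.1, some block dimension is neither a power of $p$ nor prime to $p$. This dimension must be 6, and $p=3$. ∎

## 5 Anosov Lie algebras of dimension $2c+2$

This section treats the case of equality in Lemma 2.6.

**Theorem 5.1.** *Let $\mathfrak n$ be an Anosov Lie algebra of class $c\ge4$ and dimension $2c+2$ without positive grading. Then $c$ is odd, and $\mathfrak n^{\mathbb C}$ is isomorphic to $\mathfrak a_c^{\mathbb C}$ (with $3\nmid c$) or to some $\mathfrak b_{c,s}^{\mathbb C}$. If $c=5$, then $\mathfrak n$ is isomorphic to one of the algebras $\mathfrak m_k^{\mathbb Q}$ of [6].*

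In the lemmas below, $\mathfrak n$ is any Anosov Lie algebra of class $c\ge4$ and dimension $2c+2$.

**Lemma 5.2.** *The type of $\mathfrak n$ is $(4,2,\dots,2)$, the field $E$ is real quadratic, and $\dim V=1$. The space $\mathfrak n_1$ consists of two blocks with weights $\pm a$ and $\pm b$, where the signs can be chosen so that $\mathfrak n_2$ has weights $\pm(a+b)$.*

*Proof.* By Lemma 2.6 the type is $(4,2,\dots,2)$ or $(3,3,2,\dots,2)$. In the second case apply Lemma 4.1 with $p=3$. The weights of $\mathfrak n_1$, and hence all weights, lie in $V_1$, whereas those of $\mathfrak n_3$ lie in $V_0$. This is impossible.

Let $\pm\nu_2$ and $\pm\nu_3$ be the weights of $\mathfrak n_2$ and $\mathfrak n_3$, with signs such that $\nu_3-\nu_2$ is a weight of $\mathfrak n_1$. If $\mathfrak n_1$ were a single block, the orbit of this weight would have four elements. Then $\nu_2,\nu_3$ would be linearly independent and the orbit would be $\{\pm\nu_2\pm\nu_3\}$. No sum of two of these vectors equals $\nu_2$, a contradiction.

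So $\mathfrak n_1$ consists of two blocks, with weights $\pm a$ and $\pm b$, and we may assume $\nu_2=a+b$. The eigenvalues of each of these blocks lie in a real quadratic field. If the two fields differed, $a+b$ would have four conjugates. Hence $E$ is real quadratic, and its unit group has rank one. ∎

Put $\mathfrak g=\mathfrak n^E$, and write $v\mapsto v'$ for Galois conjugation on $\mathfrak g$. This is a semilinear automorphism that changes the sign of weights.

We use Vergne's theorem [14] in the following form. Let $\mathfrak h_1\oplus\dots\oplus\mathfrak h_m$ be a complex graded Lie algebra generated by $\mathfrak h_1$, with $\dim\mathfrak h_1=2$ and $\dim\mathfrak h_i=1$ for $2\le i\le m$. Then, as a graded Lie algebra, it is one of the following:

- $L_m$, with basis $x,y_1,\dots,y_m$ and relations $[x,y_i]=y_{i+1}$;
- for odd $m$, the central extension of $L_{m-1}$ given by $[y_i,y_{m-i}]=(-1)^{i-1}z$.

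In both cases the quotient by $\mathfrak h_m$ is $L_{m-1}$.

Given weight vectors $x,y_1\in\mathfrak g$, put $y_{i+1}=[x,y_i]$. Identify $V$ with $\mathbb Q$ so that $x$ has weight 1, and let $t$ be the weight of $y_1$. Then $y_i$ has weight $t+i-1$. We call the pair $x,y_1$ *adapted* if:

- (a) $x,x',y_1,y_1'$ give a basis of $\gamma_1/\gamma_2$, and $y_i,y_i'$ give a basis of $\gamma_i/\gamma_{i+1}$ for $2\le i\le c-1$;
- (b) $[y_i,y_j]\in\gamma_{i+j+1}$ whenever $i+j\le c-1$;
- (c) the vector $e=[x',y_1]$ lies in $\gamma_c$.

Conditions (a) and (b) depend only on $x$ and $y_1$ modulo $\gamma_2$. Since weights are non-zero, (a) implies
$$t\notin\{0,-1,\dots,2-c\}.\tag{1}$$

**Lemma 5.3.** *An adapted pair exists.*

*Proof.* Consider the associated graded algebra $\operatorname{gr}\mathfrak g=\bigoplus_i\gamma_i/\gamma_{i+1}$. Let $\mathfrak h$ be its subalgebra generated by a vector of weight $a$ from the first block and a vector of weight $b$ from the second. Neither $0$ nor $\pm(a-b)$ is a weight of $\mathfrak n_2$. Hence $\mathfrak h$ commutes with its conjugate $\mathfrak h'$, and $\operatorname{gr}\mathfrak g=\mathfrak h+\mathfrak h'$.

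Let $2\le i\le c-1$. If $\dim\mathfrak h_i=2$, then $\mathfrak h_i=\mathfrak h_i'=\gamma_i/\gamma_{i+1}$ would be central in $\operatorname{gr}\mathfrak g$, which is impossible. So $\gamma_i/\gamma_{i+1}$ is the direct sum of the lines $\mathfrak h_i$ and $\mathfrak h_i'$. Also $\mathfrak h_c\ne0$. Applying Vergne's theorem to the quotient of $\mathfrak h$ by a hyperplane of $\mathfrak h_c$, we find $(\mathfrak h/\mathfrak h_c)^{\mathbb C}\cong L_{c-1}$.

As $c\ge4$, the elements of $\mathfrak h_1$ that commute with $\mathfrak h_2$ form a line. This line is $A$-invariant, so it is spanned by a weight vector $y_1$. Complete $y_1$ to a basis of $\mathfrak h_1$ with a weight vector $x$, and regard both as vectors of $\mathfrak n_1^E$. The structure of $L_{c-1}$ gives (a) and (b). Moreover $[x',y_1]\in\gamma_3$.

The vector $[x',y_1]$ has weight $t-1$, which is not the weight of any $y_k$. Hence $[x',y_1]\equiv\lambda y_k'$ modulo $\gamma_c$, for some $\lambda\in E$ and some $3\le k\le c-1$. If $\lambda\ne0$, then $y_{k-1}'\in\gamma_2$ has weight $t$. Replacing $y_1$ by $y_1-\lambda y_{k-1}'$ then achieves (c). ∎

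**Lemma 5.4.** *For an adapted pair the following hold.*

1. *We have $[x,x']=0$, $[x',y_i]=0$ for $i\ge2$, and $[y_i,y_j']=0$ for all $i,j$.*
2. *The space $\gamma_c$ is spanned by $y_c$, $[y_1,y_{c-1}]$ and their conjugates.*
3. *If $t<0$, then $[y_i,y_j]\in\gamma_c$ for all $i,j$.*

*Proof.* (1) The brackets $[x,x']$ and $[y_1,y_1']$ have weight zero, so they vanish. Since $e$ is central, $[x',y_i]=\operatorname{ad}_x^{i-1}e=0$ for $i\ge2$. All $[x',y_i]$ and $[x,y_j']$ are thus central, and so
$$[y_i,y_j']=\operatorname{ad}_x^{i-1}\operatorname{ad}_{x'}^{j-1}[y_1,y_1']=0.$$

(2) This follows from (1) and (a).

(3) Write $[y_i,y_j]\equiv r_++r_-$ modulo $\gamma_c$. Here $r_+$ is a combination of $y_2,\dots,y_{c-1}$, and $r_-$ is a combination of their conjugates.

By (1) and the Jacobi identity, $x'$ and $y_1'$ commute with $[y_i,y_j]$. They also commute with $r_+$, and hence with $r_-$. Suppose $r_-\ne0$, and let $y_m'$ be its term of least index. Then $[x',y_m']$ and $[y_1',y_m']$ lie in $\gamma_{m+2}$. Together with (1) and conjugation, this gives $\gamma_{m+1}=\gamma_{m+2}$, which is impossible for $m\le c-1$. So $r_-=0$.

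If $y_k$ occurs in $r_+$, then $k>i+j$ by (b). Comparing weights gives $t=k-i-j+1>0$. So $r_+=0$ when $t<0$. ∎

*Proof of Theorem 5.1.* Fix an adapted pair, and let $\pm w$ be the weights of $\gamma_c$. By Lemma 5.4(2) we may take $w\in\{t+c-1,\ 2t+c-2\}$.

Suppose that $t>0$. Then $w>|t-1|$, so $e=0$. By Lemma 5.4(1), the sum of the positive weight spaces commutes with the sum of the negative weight spaces. A suitable multiple of the absolute value of the weight is then a positive grading. Hence $t<0$.

Applying $\operatorname{ad}_x$ to the central vector $[y_i,y_j]$ gives $[y_{i+1},y_j]=-[y_i,y_{j+1}]$. Put $v_s=[y_1,y_{s-1}]$ for $2\le s\le c$. Then $[y_i,y_{s-i}]=(-1)^{i-1}v_s$, and taking $i=s/2$ shows that $v_s=0$ for even $s$. Also $[y_i,y_j]=0$ for $i+j>c$. Up to conjugation, the only possibly non-zero brackets are therefore
$$[x,y_i]=y_{i+1}\ \ (i\le c-1),\qquad[x',y_1]=e,\qquad[y_i,y_{s-i}]=(-1)^{i-1}v_s\ \ (s\text{ odd},\ 3\le s\le c).$$
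The vectors $e$, $y_c$ and $v_s$ lie in $\gamma_c$. Their weights are $t-1$, $t+c-1$ and $2t+s-2$.

**Case $v_c=0$.** This includes all even $c$. Here $y_c,y_c'$ form a basis of $\gamma_c$, and $w=t+c-1$.

If $e\ne0$, its weight must be $-w$, so $e=\lambda y_c'$. Replacing $y_1$ by $y_1-\lambda y_{c-1}'$ gives an adapted pair with the same $t$ and $v_c$, and with $e=0$. So we may assume $e=0$.

No $v_s$ has weight $w$, since that would give $t=c+1-s>0$. Hence at most one $v_s$ is non-zero, and it is a multiple of $y_c'$. Put $r=c+1-s$ for this $s$, or $r=1$ if all $v_s$ vanish. Then
$$\deg x=\deg x'=1,\qquad\deg y_i=\deg y_i'=r+i-1$$
is a positive grading, because $2r+s-2=r+c-1$. So this case does not occur.

**Case $v_c\ne0$.** Now $c$ is odd. Put $z=v_c$, so that $z,z'$ form a basis of $\gamma_c$ and $w=2t+c-2$. Comparing weights, with $t<0$, leaves the following possibilities for the other central vectors.

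| Non-zero vector | It is a multiple of | Value of $t$ |
|---|---|---|
| $e$ | $z$ | $1-c$ |
| $e$ | $z'$ | $(3-c)/3$ |
| $y_c$ | $z'$ | $(3-2c)/3$ |
| $v_s$ with $s<c$ | $z'$ | $(4-c-s)/4$ |

The values in the last three rows lie in $[2-c,0]$. By (1), such a value can equal $t$ only if it is not an integer. Its denominator is then 3 in the second and third rows, and 2 in the fourth. Consequently at most one row applies, and for at most one $s$.

In the first row, $e=\lambda z$ and $y_{c-1}$ has weight $-1$. Replace $x'$ by $x'+\lambda y_{c-1}$, and $x$ by the conjugate of this vector. The new pair is adapted, has the same $t$ and $v_c$, and has $e=0$. So we may disregard this row.

If no row applies, or the third one does, we get a positive grading by giving $x,x'$ degree 1, $y_i,y_i'$ degree $i$, and $\gamma_c$ degree $c$.

In the second row we have $3\nmid c$ and $e=\mu z'$. In the fourth row we have $c+s\equiv2\pmod4$, that is $s\equiv c\pmod4$, and $v_s=\mu z'$. These are the relations of $\mathfrak a_c$ and $\mathfrak b_{c,s}$, except for the factor $\mu\in E^*$ in the extra relation and the conjugate factor $\mu'$ in its primed version.

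Over $\mathbb C$ we may rescale $x$ and $x'$ by independent scalars $\alpha$ and $\beta$. This multiplies $(\mu,\mu')$ by
$$(\beta^{3-c},\ \alpha^{3-c})\qquad\text{or}\qquad(\alpha^{s-2}\beta^{2-c},\ \alpha^{2-c}\beta^{s-2}),$$
respectively. Both maps $(\mathbb C^*)^2\to(\mathbb C^*)^2$ are surjective, since their exponent matrices are non-singular. So we can arrange $\mu=\mu'=1$.

For $c=5$ only the second row is possible. Replacing $x$ by $\mu x$ and $y_1$ by $\mu^{-1}y_1$ achieves $\mu=1$ over $E$. Since $\mathfrak n$ is the fixed set of conjugation, it is the rational form of $\mathfrak a_5^E$ constructed in Section 3. ∎

## 6 Positive gradings on Anosov Lie algebras

We now prove the main result.

**Theorem 6.1.** *There is an $n$-dimensional infra-nilmanifold of class $c$ admitting an Anosov diffeomorphism but no expanding map if and only if $c\ge3$ and*
$$n=d(c)\quad\text{or}\quad n\ge d(c)+2,\qquad\text{where } d(c)=4\max\{3,\lfloor c/2\rfloor+1\}.$$
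*Every such pair $(n,c)$ is realized by a nilmanifold.*

Two cases in odd dimension remain to be examined.

### 6.1 Case $n=13$

The following statement also follows from Theorem 2.3 and the statement of [9, Theorem 1], as explained in the introduction.

**Proposition 6.2.** *Every Anosov Lie algebra of dimension 13 has a positive grading.*

*Proof.* Lie algebras of class at most 2 have positive gradings. If $\mathfrak n$ splits, both summands have dimension at most 11 and Theorem 2.3 applies. So assume that $c\ge3$ and that $\mathfrak n$ does not split.

There are at least three blocks, so each has dimension at most 9. Since 13 is not divisible by 3, 5 or 7, Corollary 4.2 gives
$$\mathfrak n=U\oplus Y\oplus Z.$$
Here $U\subset\mathfrak n_i$ is a block of dimension 6, $Y\subset\mathfrak n_j$ is a block of dimension 3, and $Z$ is a sum of blocks of dimension 2 or 4.

Apply Lemma 4.1 with $p=3$. The weights of $Z$ lie in $V_0$ and those of $Y$ lie in $V_1$. As $\mathfrak n$ does not split, the weights of $U$ lie in neither subspace.

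We claim that $[U,U]$ has no component in $Z$. Otherwise there are distinct weights $\alpha,\beta$ of $U$ such that $\alpha+\beta$ is a weight of $Z$. Choose a Sylow 3-subgroup $P$ fixing $\alpha+\beta$. It fixes no weight of $U$, so these weights form two $P$-orbits of size 3.

- If $\alpha$ and $\beta$ lie in different orbits, averaging over $P$ shows that $\alpha+\beta$ is one third of the sum of all weights of $U$. This sum is zero, a contradiction.
- If they lie in one orbit $\{\alpha,\beta,\delta\}$, then both $\alpha+\beta+\delta$ and $\alpha+\beta$ lie in $V_0$. Hence $\delta\in V_0$, again a contradiction.

This proves the claim.

The subspace $Z$ is a 4-dimensional Anosov subalgebra, so it is abelian by Lemma 2.6. A bracket with a vector of $U$ lies in $\gamma_{i+1}$ and so has no component in $U$. Likewise, a bracket with a vector of $Y$ has no component in $Y$. Comparing components of weights in $V_0\oplus V_1$ now gives
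$$[Y,Y]=[Z,Z]=0,\qquad[U,U]+[U,Z]\subset Y,\qquad[Y,Z]\subset U,\qquad[U,Y]\subset Z.$$

Put $Z_2=[U,Y]$, and choose a complement $Z_1$ of $Z_2$ in $Z$. Since $Z_2\subset\gamma_{i+j}$, its brackets with $U$ and with $Y$ vanish. Thus $Z_2$ is central.

If $i\le j$, then $[Y,Z]\subset U\cap\gamma_{j+1}=0$. We give $U\oplus Z_1$, $Y$ and $Z_2$ the degrees 1, 2 and 3.

If $i>j$, then $[U,U]+[U,Z]\subset Y\cap\gamma_{i+1}=0$. We give $Y\oplus Z_1$, $U$ and $Z_2$ the degrees 1, 2 and 3.

In both cases this is a positive grading. ∎

### 6.2 Cases $n=2c+3$ and $n=2c+5$

**Proposition 6.3.** *Let $c\ge6$. There is no Anosov Lie algebra of class $c$ and dimension $2c+3$. Every one of dimension $2c+5$ is a direct sum $\mathfrak m\oplus\mathbb Q^3$, where $\mathfrak m$ is Anosov of class $c$ and dimension $2c+2$.*

*Proof.* Let $\mathfrak n$ have class $c$ and odd dimension $n\le2c+5$. We first show that it splits. Let $d_1,\dots,d_r$ be the block dimensions. Then $r\ge c\ge6$ and
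$$\sum_k(d_k-2)=n-2r\le5.$$
So every $d_k$ is at most 7, and not all $d_k$ are odd.

If $\mathfrak n$ does not split, Corollary 4.2 gives a block of dimension 6 and a block of dimension 3. The inequality then forces all other blocks to have dimension 2, and $r=c$. Thus every $\mathfrak n_i$ is a block. Lemma 2.6 excludes $n_1=2$ and $n_1=3$, so $n_1=6$.

At most one of $n_2,\dots,n_6$ differs from 2, so $n_i=n_{i+1}=2$ for some $i$. Some weight of $\mathfrak n_1$ is the difference of a weight of $\mathfrak n_{i+1}$ and a weight of $\mathfrak n_i$. It then has at most four conjugates, contradicting $n_1=6$.

Hence $\mathfrak n$ splits. One summand has class $c$, and so has dimension at least $2c+2$. The other has dimension at least 2. This excludes $n=2c+3$. For $n=2c+5$ it follows that the summands have dimensions $2c+2$ and 3, and the second is abelian by Lemma 2.6. ∎

### 6.3 Proof of the main theorem

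*Proof of Theorem 6.1.* By Theorem 2.2 we must find the pairs $(n,c)$ that belong to Anosov Lie algebras without positive grading. Corollary 3.2 provides all the listed pairs.

Conversely, let $\mathfrak n$ be such a Lie algebra. Then $c\ge3$. Theorem 2.3 and Proposition 6.2 give $n=12$ or $n\ge14$. This settles $c=3,4,5$.

Let $c\ge6$. Then $n\ge2c+2$ by Lemma 2.6, and $n\ne2c+3$ by Proposition 6.3. This settles odd $c$.

For even $c$, Theorem 5.1 excludes $n=2c+2$. It also excludes $n=2c+5$: by Proposition 6.3 we would have $\mathfrak n=\mathfrak m\oplus\mathbb Q^3$ with $\dim\mathfrak m=2c+2$, and both summands have positive gradings. ∎

### 6.4 Self-covers

**Theorem 6.4.** *Consider the infra-nilmanifolds that admit an Anosov diffeomorphism but no non-trivial self-cover.*

1. *Among those of class $c\ge5$, the least dimension is $2c+2$ if $\gcd(c,6)=1$, and $2c+4$ otherwise.*
2. *They exist in dimension 12 and in every dimension $n\ge14$ other than possibly 17 and 19. They do not exist for $n<12$ or $n=13$.*

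*Proof.* By Theorem 2.2, the Lie algebra of such a manifold is Anosov and has no non-trivial non-negative grading. In particular, it has no positive grading.

For (1), Theorem 5.1 and Proposition 3.1 show that dimension $2c+2$ occurs exactly when $\mathfrak a_c$ is defined, that is, when $\gcd(c,6)=1$. Smaller dimensions and dimension $2c+3$ are excluded by Theorem 6.1. The algebra $\mathfrak f_c$ realizes dimension $2c+4$.

Part (2) follows from Proposition 3.3 and Theorem 6.1. ∎

We have not been able to decide the dimensions 17 and 19 in Theorem 6.4(2).
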